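\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\title[Weighted compactness of Toeplitz operators]{Weighted compactness of Toeplitz operators on the Bergman space by pointwise domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Toeplitz operator with bounded symbol is compact on the weighted Bergman space $\A^p_\sigma$ of the unit ball exactly when its Berezin transform vanishes at the boundary. Here $1<p<\infty$ and $\sigma$ is any B\'ekoll\`e-Bonami $B_p$ weight. The theorem is due to Stockdale and Wagner under reverse H\"older hypotheses, and to Chen in general. We deduce each implication from a pointwise inequality in which no weight appears. The proof needs no interpolation, extrapolation, or reverse H\"older inequality, and it does not assume the unweighted Axler-Zheng theorem.
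\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be Lebesgue measure on the unit ball $\B\subseteq\mathbb{C}^n$, normalized to have mass one, and put $z\overline{w}:=\sum_j z_j\overline{w}_j$. The Bergman kernel and its normalization in $L^2=L^2(\B,V)$ are
$$
    K(z,w):=\frac{1}{(1-z\overline{w})^{n+1}}
    \qquad\text{and}\qquad
    k_z(w):=\frac{K(w,z)}{K(z,z)^{1/2}}.
$$
For $f\in L^1$, the Bergman projection and its positive majorant are defined by
$$
    Pf(z):=\int_{\B}K(z,w)f(w)\,dV(w),
    \qquad
    P^+f(z):=\int_{\B}|K(z,w)|f(w)\,dV(w).
$$
A symbol $u\in L^\infty$ determines the Toeplitz operator $T_uf:=P(uf)$, whose Berezin transform is
$$
    \widetilde{T_u}(z):=\langle T_uk_z,k_z\rangle=\int_{\B}u|k_z|^2\,dV.
$$
The pairing $\langle f,g\rangle=\int_{\B}f\overline{g}\,dV$ is unweighted throughout.

On the Bergman spaces $\A^p:=L^p\cap\Hol(\B)$, this transform detects compactness. Axler and Zheng \cite{AZ} discovered this for $\A^2$ of the disk. For the ball and for other exponents, see Engli\v{s} \cite{E} and Su\'arez \cite{S}.

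\begin{known}\label{Unweighted}
For $u\in L^\infty$ and $1<p<\infty$, compactness of $T_u$ on $\A^p$ is equivalent to $\lim_{|z|\to1^-}\widetilde{T_u}(z)=0$.
\end{known}

A weight is a locally integrable, almost everywhere positive function $\sigma$ on $\B$. Set $L^p_\sigma:=L^p(\B,\sigma\,dV)$ and $\A^p_\sigma:=L^p_\sigma\cap\Hol(\B)$. For $1<p<\infty$ and $p'=p/(p-1)$, the class $B_p$ consists of the weights with
$$
    \sup_{z\in\B}\left(\frac{1}{V(\mathcal{T}_z)}\int_{\mathcal{T}_z}\sigma\,dV\right)
    \left(\frac{1}{V(\mathcal{T}_z)}\int_{\mathcal{T}_z}\sigma^{1-p'}\,dV\right)^{p-1}<\infty,
$$
where $\mathcal{T}_0:=\B$ and $\mathcal{T}_z:=\{w\in\B:|1-\overline{w}z/|z||<1-|z|\}$ for $z\neq0$. Toeplitz operators act boundedly on the corresponding spaces because of the classical theorem of B\'ekoll\`e and Bonami \cite{BB,B}. We state it in its usual form for the positive operator. See also \cite{RTW}, where $P^+$ is the operator $S^+_{0,0}$.

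\begin{known}\label{Bekolle}
If $1<p<\infty$ and $\sigma\in B_p$, then $P^+$, and hence $P$, is bounded on $L^p_\sigma$.
\end{known}

Stockdale and Wagner \cite[Theorem 1.3]{SW} extended Theorem \ref{Unweighted} to $\A^p_\sigma$ for those $\sigma\in B_p$ such that both $\sigma$ and $\sigma^{1-p'}$ satisfy a reverse H\"older inequality on dyadic tents. Their proof starts from Theorems \ref{Unweighted} and \ref{Bekolle} and extrapolates compactness by the method of Hyt\"onen and Lappas \cite{HL}. It involves Rubio de Francia extrapolation, complex interpolation of weighted Bergman spaces, and the Cwikel-Kalton theorem on interpolation of compact operators \cite{CK}.

Chen \cite[Section 5]{C} later removed the reverse H\"older hypotheses. On the disk, Duan, Hong, Wang, and Wang \cite{DHWW} have extended Chen's result to projections induced by radial two-sided doubling weights. They also extrapolate compactness, and they reach general weights by averaging the weight over Bergman disks and running a dyadic stopping-time argument.

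Our aim is to prove the weighted theorem directly, for every $B_p$ weight. Apart from textbook facts, we quote only Theorem \ref{Bekolle}. In particular, Theorem \ref{Unweighted} is reproved as the case $\sigma=1$.

\subsection{Main Results}

The following is the theorem of Stockdale and Wagner in the generality obtained by Chen. Our contribution is the proof.

\begin{thm}\label{Main}
Suppose that $u\in L^\infty$, $1<p<\infty$, and $\sigma\in B_p$. The operator $T_u$ is compact on $\A^p_\sigma$ if and only if $\lim_{|z|\to1^-}\widetilde{T_u}(z)=0$.
\end{thm}

Compactness is easy when the symbol itself tends to zero at the boundary (compare \cite[Theorem 1.1]{SW}). The difficulty is that $\widetilde{T_u}$ may be small only because $u$ oscillates. The next result shows that, on holomorphic functions, this cancellation can be exchanged for actual decay.

\begin{thm}\label{Domination}
Suppose that $u\in L^\infty$ and $\lim_{|z|\to1^-}\widetilde{T_u}(z)=0$. There is a bounded measurable function $\omega:\B\to[0,\infty)$ with $\lim_{|w|\to1^-}\omega(w)=0$ such that
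$$
    |T_uf(a)|\leq P^+(\omega|f|)(a)
$$
for all $f\in\A^1$ and all $a\in\B$.
\end{thm}

Sufficiency in Theorem \ref{Main} then follows from Montel's theorem. Necessity comes from a second pointwise bound, $|\langle f,k_z\rangle k_z|\leq2^{n+1}P^+|f|$. With this bound, the usual test on reproducing kernels requires neither estimates of their weighted norms nor a description of the dual of $\A^p_\sigma$.

Several ingredients have precedents in the unweighted theory. The use of the M\"obius translates of a symbol goes back at least to Stroethoff and Zheng \cite{SZ}, and Lemma \ref{Translates} below is a version of a standard step in \cite{AZ,E}; compare also \cite[Lemma 2.3]{CHZ}. Closest to Theorem \ref{Domination} is the work of Taskinen and Virtanen \cite{TV}, continued in \cite{HLTV}. They exploit cancellation of the symbol on sets of bounded hyperbolic size, through integration by parts, and then apply $P^+$. Cao, He, and Zhang \cite{CHZ} also localize in this sense, approximating $T_u$ on $\A^2$ of the disk by Toeplitz operators with locally averaged symbols. In our argument the local step is an application of the Arzel\`a-Ascoli theorem on one fixed ball.

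\subsection{Extensions}

The proof uses little about $L^p_\sigma$. It applies word for word to $X\cap\Hol(\B)$ whenever $X$ is a Banach function lattice such that $L^\infty\subseteq X\subseteq L^1$ continuously, the dominated convergence theorem holds in $X$, and $P^+$ is bounded on $X$. It does use the integral form of $T_u$, so it does not recover the extrapolation theorem for arbitrary operators in \cite{SW}. The boundedness results of that paper are independent of Theorem \ref{Main} and are not treated here.

Section \ref{Preliminaries} collects the facts we need about automorphisms of the ball and translates of the symbol. Theorems \ref{Domination} and \ref{Main} are proved in Section \ref{Compactness}.

\section{Preliminaries}\label{Preliminaries}

Since $|1-z\overline{w}|\leq2$, we have
\begin{equation}\label{Lower}
    |K(z,w)|\geq2^{-n-1}\qquad\text{for all }z,w\in\B.
\end{equation}
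If $\sigma\in B_p$, then the condition on the tent $\mathcal{T}_0$ says that $\sigma$ and $\sigma^{1-p'}$ are integrable. H\"older's inequality therefore gives continuous inclusions
\begin{equation}\label{Inclusions}
    L^\infty\subseteq L^p_\sigma\subseteq L^1.
\end{equation}
In particular, $\A^p_\sigma$ is closed in $L^p_\sigma$ and contains every $k_z$. Since $P$ sends integrable functions to holomorphic ones, Theorem \ref{Bekolle} shows that $T_u$ is bounded on $\A^p_\sigma$.

\subsection{Automorphisms of the unit ball}

Let $\phi_z$ be the standard automorphism of $\B$ with $\phi_z(0)=z$ and $\phi_z\circ\phi_z=\mathrm{id}$. By \cite[Theorems 2.2.2 and 2.2.6]{R}, it has real Jacobian $|k_z|^2$, preserves the measure $d\tau(w):=K(w,w)\,dV(w)$, and satisfies
\begin{equation}\label{Law}
    K(\phi_z(a),\phi_z(w))\,k_z(a)\overline{k_z(w)}=K(a,w).
\end{equation}
For $a=w$, this identity becomes
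\begin{equation}\label{Diagonal}
    1-|\phi_z(w)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\overline{w}|^2}.
\end{equation}
Thus $|\phi_z(w)|=|\phi_w(z)|$, and $|\phi_z(w)|\to1$ as $|z|\to1^-$, uniformly for $w$ in compact subsets of $\B$.

For $0<r<1$, put $D(z,r):=\phi_z(r\B)=\{w\in\B:|\phi_z(w)|<r\}$. The relation $w\in D(z,r)$ is symmetric in $z$ and $w$, and $\tau(D(w,r))=\tau(r\B)$. Hence, by Fubini's theorem,
\begin{equation}\label{Average}
    \int_{\B}\int_{D(z,r)}g\,dV\,d\tau(z)=\tau(r\B)\int_{\B}g\,dV
    \qquad\text{for all }g\in L^1.
\end{equation}

\subsection{Translates of the symbol}

We will twice use the following elementary principle. It is proved by covering the precompact set with finitely many small balls centered in the span.
\begin{itemize}
    \item[$(*)$] If a uniformly bounded family of linear maps tends to zero at each point of a set with dense span, then it tends to zero uniformly on every precompact set.
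\end{itemize}

\begin{lemma}\label{Translates}
Suppose that $u\in L^\infty$ and $\lim_{|z|\to1^-}\widetilde{T_u}(z)=0$. If $\mathcal{F}\subseteq L^1$ is precompact, then
$$
    \lim_{|z|\to1^-}\,\sup_{g\in\mathcal{F}}\left|\int_{\B}(u\circ\phi_z)g\,dV\right|=0.
$$
\end{lemma}

\begin{proof}
Fix $a\in\B$. By \eqref{Law}, $|k_{\phi_z(a)}\circ\phi_z|\,|k_z|=|k_a|$. A change of variables and \eqref{Diagonal} give
$$
    \int_{\B}(u\circ\phi_z)|k_a|^2\,dV=\widetilde{T_u}(\phi_z(a))\longrightarrow0
    \qquad\text{as }|z|\to1^-.
$$
Since $\|u\circ\phi_z\|_{L^\infty}=\|u\|_{L^\infty}$, it suffices by $(*)$ to show that the functions $|k_a|^2$ have dense span in $L^1$. If $v\in L^\infty$ annihilates all of them, then
$$
    \int_{\B}\frac{v(w)\,dV(w)}{(1-a\overline{w})^{n+1}(1-\overline{a}w)^{n+1}}=0
    \qquad\text{for all }a\in\B.
$$
Applying $\partial_a^\alpha\partial_{\overline{a}}^\beta$ at $a=0$ yields $\int_{\B}v(w)\overline{w}^\alpha w^\beta\,dV(w)=0$ for all multi-indices $\alpha,\beta$. Polynomials in $w$ and $\overline{w}$ are dense in $L^1$, so $v=0$. The Hahn-Banach theorem now gives the required density.
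\end{proof}

\section{Weighted compactness}\label{Compactness}

\subsection{Pointwise domination}

We estimate the integral defining $T_uf(a)$ over each ball $D(z,\frac14)$ by moving that ball to the origin, and then average in $z$.

\begin{proof}[Proof of Theorem \ref{Domination}]
Consider the set of integrands
$$
    \mathcal{H}:=\{fK(a,\cdot):f\in\Hol(\B),\ a\in\B\}.
$$
It is closed under scalar multiplication. It is also closed under M\"obius changes of variables: if $h=fK(a,\cdot)$ and $b=\phi_z(a)$, then \eqref{Law} gives
$$
    h_z:=(h\circ\phi_z)|k_z|^2=\frac{(f\circ\phi_z)k_z}{k_z(b)}\,K(b,\cdot)\in\mathcal{H}.
$$

We claim that
$$
    \mathcal{F}:=\left\{h\chi_{\frac14\B}:h\in\mathcal{H},\ \int_{\frac12\B}|h|\,dV\leq1\right\}
$$
is precompact in $L^1$. For such an $h=fK(a,\cdot)$, \eqref{Lower} gives $\int_{\frac12\B}|f|\,dV\leq2^{n+1}$. By the mean value property and the Cauchy estimates, $f$ and its first derivatives are bounded on $\frac14\B$ by a constant depending only on $n$. The same is true of $K(a,\cdot)$, because $|1-a\overline{w}|\geq\frac34$ there. The claim follows from the Arzel\`a-Ascoli theorem.

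By Lemma \ref{Translates}, the quantity
$$
    \varepsilon(z):=\sup_{g\in\mathcal{F}}\left|\int_{\B}(u\circ\phi_z)g\,dV\right|\leq\|u\|_{L^\infty}
$$
tends to zero at the boundary. By \eqref{Diagonal}, so does the bounded function
$$
    \eta(w):=\sup\{\varepsilon(z):z\in D(w,\tfrac12)\}.
$$
This function is measurable, since $\{\eta>t\}$ is the union of the open sets $D(z,\frac12)$ with $\varepsilon(z)>t$. Moreover, $\eta\geq\varepsilon(z)$ on $D(z,\frac12)$. For $h\in\mathcal{H}$ and $z\in\B$, we change variables, apply the definition of $\varepsilon(z)$ to a scalar multiple of $h_z$, and change variables back:
$$
    \left|\int_{D(z,\frac14)}uh\,dV\right|
    =\left|\int_{\frac14\B}(u\circ\phi_z)h_z\,dV\right|
    \leq\varepsilon(z)\int_{\frac12\B}|h_z|\,dV
    \leq\int_{D(z,\frac12)}\eta|h|\,dV.
$$

Now take $h=fK(a,\cdot)$ with $f\in\A^1$, so that $h\in L^1$ and $T_uf(a)=\int_{\B}uh\,dV$. Integrating the last inequality against $d\tau(z)$ and using \eqref{Average} on both sides, we obtain
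$$
    \tau(\tfrac14\B)\,|T_uf(a)|
    \leq\tau(\tfrac12\B)\int_{\B}\eta|h|\,dV
    =\tau(\tfrac12\B)\,P^+(\eta|f|)(a).
$$
The theorem follows with $\omega:=\eta\,\tau(\frac12\B)/\tau(\frac14\B)$.
\end{proof}

\subsection{Compactness characterization for all $B_p$ weights}

\begin{proof}[Proof of Theorem \ref{Main}]
Write $\|\cdot\|$ for the norm of $L^p_\sigma$, and let $N$ be the norm of $P^+$ on this space. By Theorem \ref{Bekolle}, $N<\infty$.

Suppose first that $\widetilde{T_u}$ vanishes at the boundary, and take $\omega$ from Theorem \ref{Domination}. Let $f_j\in\A^p_\sigma$ satisfy $\|f_j\|\leq1$. By \eqref{Inclusions}, this sequence is bounded in $\A^1$, so by Montel's theorem we may pass to a subsequence that converges uniformly on compact subsets of $\B$. For $0<r<1$,
\begin{align*}
    \|T_uf_j-T_uf_m\|&\leq N\|\omega(f_j-f_m)\|\\
    &\leq N\|\omega\|\sup_{|w|\leq r}|f_j(w)-f_m(w)|+2N\sup_{r<|w|<1}\omega(w),
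\end{align*}
where $\|\omega\|<\infty$ by \eqref{Inclusions}. Letting $j,m\to\infty$ and then $r\to1^-$ shows that $\{T_uf_j\}$ is Cauchy in $\A^p_\sigma$. Hence $T_u$ is compact.

For the converse, consider the rank one operators $Q_zf:=\langle f,k_z\rangle k_z$. Their kernels $k_z(a)\overline{k_z(w)}$ tend to zero pointwise as $|z|\to1^-$, and by \eqref{Law} and \eqref{Lower},
$$
    |k_z(a)\overline{k_z(w)}|\leq2^{n+1}|K(a,w)|.
$$
Let $f\in L^p_\sigma\subseteq L^1$. Since $K(a,\cdot)$ is bounded for fixed $a$, dominated convergence gives $Q_zf(a)\to0$ for every $a\in\B$. We also have
$$
    |Q_zf|\leq2^{n+1}P^+|f|\in L^p_\sigma.
$$
Thus the $Q_z$ are uniformly bounded on $L^p_\sigma$, and a second use of dominated convergence gives $\|Q_zf\|\to0$. By $(*)$, this convergence is uniform on precompact subsets of $L^p_\sigma$.

Put $e_z:=k_z/\|k_z\|$ and note that $Q_zT_ue_z=\widetilde{T_u}(z)e_z$. If $T_u$ is compact on $\A^p_\sigma$, then $\{T_ue_a:a\in\B\}$ is precompact, and therefore
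$$
    |\widetilde{T_u}(z)|=\|Q_zT_ue_z\|\leq\sup_{a\in\B}\|Q_zT_ue_a\|\longrightarrow0
$$
as $|z|\to1^-$.
\end{proof}

\end{document}
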